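\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\def\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Positive bias in second moments]{Positive bias in second moments of elliptic curve families via central zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

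\begin{abstract}
We prove that there are one-parameter families of elliptic curves over $\Q$ whose second moment of Frobenius traces is biased above its main term. Here the bias is measured by the upper logarithmic mean of the running average over primes. Such families had been searched for numerically in connection with Miller's Bias Conjecture, which suggests that the bias is always negative. We show that the running average contains a contribution from the central zeros of an auxiliary $L$-function, which is lost when the lower-order terms are averaged one at a time. Unconditionally, we obtain infinitely many families with non-constant $j$-invariant and positive bias, and families with $j=1728$ and arbitrarily large bias. Assuming a standard modularity conjecture, the bias is also unbounded for non-constant $j$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

Nagao conjectured that the rank of an elliptic curve over $\Q(T)$ appears as a negative bias in the first moment of the Frobenius traces of its fibres. Rosen and Silverman~\cite{RoSi} proved this for rational elliptic surfaces. The study of the second moment, which enters the lower-order terms in the distribution of low-lying zeros, was taken up by Miller~\cite{Mil}. Consider a family $\E:y^2=f(x,T)$, where $f\in\Z[x,T]$ is a monic cubic in $x$ with nonzero discriminant. For an odd prime $p$, put
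$$a_t(p):=-\sum_{x\in\F_p}\Big(\frac{f(x,t)}p\Big),\qquad \A(p):=\sum_{t\in\F_p}a_t(p)^2.$$
If the $j$-invariant is non-constant, then by Michel~\cite{Mic} the numbers
\begin{equation}\label{defB}
\B(p):=\frac{\A(p)-p^2}{p^{3/2}}
\end{equation}
are bounded, and $\A(p)-p^2$ is a sum of cohomological terms of sizes $p^{3/2}$, $p$, $p^{1/2}$ and $1$. Miller's Bias Conjecture asserts that the largest of these terms with nonzero average has negative average. It was verified for special families in~\cite{MMRW,As}, and for typical pencils of cubics by Kazalicki and Naskr\k{e}cki~\cite{KN}. Recently Chen, Im, Miller and Pradhan~\cite{CIMP} showed that the term of size $p$ has strictly negative average when $j$ is non-constant. This gives the conjecture once the term of size $p^{3/2}$ has average zero, as the generalized Sato--Tate conjecture predicts.

These results average each term separately. They leave open whether the second moment itself can be biased upwards. Cheek, Gilman, Jaber, Miller, Sharan and Tom\'e~\cite{C+} searched for such families by computing running averages of $\B(p)$ for $p\le 250\,000$, and found several candidates. To our knowledge, no example has been proved. The closest result, described in~\cite[Section 1]{C+}, is that $y^2=x^3+x+T^3$ has $\A(p)=p^2+p$ for the primes $p\equiv2\bmod 3$.

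Up to a positive factor, the log-weighted running average of~\cite{C+} is
$$R(X):=\frac1{2\sqrt X}\sum_{2<p\le X}\B(p)\log p.$$
With this normalization, $R(X)\to\beta$ if $\A(p)=p^2+\beta p$. In general $R(X)$ oscillates, and so, as in the theory of prime number races~\cite{RuSa}, we take its logarithmic mean. We define the \emph{upper bias} of $\E$ by
$$\overline\beta(\E):=\limsup_{Y\to\infty}\frac1{\log Y}\int_1^YR(X)\frac{dX}X.$$
When the limit exists and is finite, we call it the \emph{bias} $\beta(\E)$. Our first result shows that the bias need not be negative.

\begin{theorem}\label{thm pencil}
Let $h\equiv2\bmod 3367$ be an integer. The family
$$\E_h:\ y^2=x^3+(h^4+h^2+1)x^2+Tx+h^6$$
has non-constant $j$-invariant, and $\overline\beta(\E_h)\ge\frac12$. In particular, this holds for $y^2=x^3+21x^2+Tx+64$.
\end{theorem}

The Bias Conjecture has also been studied for constant $j$-invariant (see~\cite{As}). For $y^2=x^3-A(T)x$ with $A$ squarefree and non-constant, the main term of $\A(p)$ is $(1+\chi_{-4}(p))p^2$, and we subtract this in place of $p^2$ in~\eqref{defB}. In this setting the bias has no upper bound.

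\begin{theorem}\label{thm constant}
For $n\ge1$, the family $\mathcal G_n:\ y^2=x^3-(4T^{3^n}-3)x$ satisfies $\overline\beta(\mathcal G_n)\ge\frac n2-1$.
\end{theorem}

Theorems~\ref{thm pencil} and~\ref{thm constant} are unconditional. For non-constant $j$-invariant we prove unboundedness only under a case of the Fontaine--Mazur--Langlands conjecture.

\begin{theorem}\label{thm tower}
Assume Conjecture~\ref{conj FM}. For $n\geq1$, define $P,Q\in\Z[T]$ by
$$P+Q\sqrt{69}=(8+\sqrt{69})(T+\sqrt{69})^{3^n}.$$
Then $\mathcal H_n:\ y^2=(x-P)(x^2-69Q^2)$ has non-constant $j$-invariant, and $\overline\beta(\mathcal H_n)\ge\frac n2-2$.
\end{theorem}

All three results are deduced from the following formula. Admissible $L$-functions and their index are defined in Section~\ref{sec background}.

\begin{theorem}\label{thm formula}
Let $L(s)=\sum\lambda(n)n^{-s}$ be an admissible $L$-function of index $m$, and let $r$ be its order of vanishing at $s=\frac12$. Suppose that, for all large $p$, the family $\E$ satisfies
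\begin{equation}\label{shape}
\B(p)=-\lambda(p)-\frac{w(p)}{\sqrt p}+O\Big(\frac1p\Big),
\end{equation}
where the $w(p)$ are bounded real numbers with $\sum_{p\le X}w(p)\log p=bX+o(X)$. If $L(s)$ satisfies the Riemann Hypothesis, then $\beta(\E)$ exists and
\begin{equation}\label{bias formula}
\beta(\E)=r-\frac m2-b.
\end{equation}
Otherwise $\overline\beta(\E)=+\infty$. In either case, $\overline\beta(\E)\ge r-\frac m2-b$.
\end{theorem}

Thus, under the Riemann Hypothesis for one explicit $L$-function in each case, the upper limits in Theorems~\ref{thm pencil}--\ref{thm tower} are limits.

\begin{remark}
Our results do not contradict the term-by-term form of the Bias Conjecture. The average computed in~\cite{KN,CIMP} is the number $-b$, which equals $-1$ for $\E_h$ and $\mathcal G_n$. Formula~\eqref{bias formula} says that the term of size $p^{3/2}$, even when it has average zero, has a Chebyshev bias of the same order as the whole contribution of the term of size $p$. The influence of central zeros on Chebyshev's bias is well known; see Sarnak~\cite{Sa}, Fiorilli~\cite{Fi} and Devin~\cite{De}. The proof of Theorem~\ref{thm formula} combines that mechanism with Landau's classical argument. What is new is that the central zeros can outweigh the singular fibres, by an arbitrarily large amount. To produce many zeros, we force a sign $-1$ in each layer of a Kummer tower, a device that Ulmer~\cite{Ul} used over function fields.
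\end{remark}

\begin{remark}
We offer a heuristic, which is not used below. It is noted in~\cite{C+} that the coefficients of several candidates $y^2=x^3+A(T)x+B(T)$ have a factor $T^2+1$ or $T^2\pm T+1$. If $T^2+1$ divides $B$ but not $A$, then the fibre at $T=i$ has complex multiplication defined over its own field of definition. The graph of this endomorphism gives an algebraic cycle on the fibre square of $\E$. By the Beilinson--Bloch conjecture, such cycles should tend to increase $r$.
\end{remark}

\section{Background}\label{sec background}

All $L$-functions are normalized to have central point $\frac12$. Consider an Euler product of finite degree
$$L(s)=\prod_p\prod_j(1-\alpha_j(p)p^{-s})^{-1},\qquad -\frac{L'}L(s)=\sum_{n\ge1}\frac{\Lambda_L(n)}{n^s}.$$
We call $L$ \emph{admissible of index $m$} if the following hold.
\begin{enumerate}
\item[(i)] We have $|\alpha_j(p)|\le1$, and every $\Lambda_L(n)$ is real.
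\item[(ii)] For some $N\ge1$ and positive odd integers $\kappa_j$, the function
$$\Lambda(s)=N^{s/2}L(s)\prod_j(2\pi)^{-s}\Gamma(s+\tfrac{\kappa_j}2)$$
is entire of order $1$, and $\Lambda(s)=\pm\Lambda(1-s)$.
\item[(iii)] We have $\sum_{p\le X}\Lambda_L(p^2)=-mX+o(X)$.
\end{enumerate}
Products of admissible $L$-functions are admissible, and the index is additive. By~\cite[Proposition 5.7]{IK}, there are $O(\log(|t|+3))$ zeros $\rho$ of $\Lambda$ with ordinate in $[t,t+1]$, and
\begin{equation}\label{partial fraction}
\frac{L'}L(s)=\sum_{|s-\rho|<1}\frac1{s-\rho}+O(\log(|s|+3))\qquad(\tfrac14\le\Re s\le2).
\end{equation}

Let $E/\Q$ be an elliptic curve. By modularity~\cite{BCDT} and the prime number theorem for the Rankin--Selberg square,
\begin{equation}\label{RS}
\sum_{p\le X}\frac{a_p(E)^2}p\log p\sim X.
\end{equation}
At good primes $\Lambda_L(p^2)=(a_p(E)^2/p-2)\log p$, so $L(s,E)$ is admissible of index $1$. By Gross--Zagier~\cite{GZ} and Kolyvagin~\cite{Ko}, if the analytic rank of $E$ is at most $1$, then it equals the rank of $E(\Q)$.

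For $g\in\Q[x]$ and large $p$, let $n_g(p)$ be the number of roots of $g$ in $\F_p$. If $g$ is irreducible, then the prime ideal theorem gives $\sum_{p\le X}n_g(p)\log p\sim X$. We also use Hecke's theorem that
\begin{equation}\label{Hecke}
\sum_{N\mathfrak p\le X}\xi(\mathfrak p)\log N\mathfrak p=o(X)
\end{equation}
for a unitary Hecke character $\xi$ that is non-trivial on the unit circle at some complex place. For such $\xi$ the completed $L$-function is entire. Primes of degree greater than one are negligible in~\eqref{Hecke}.

Finally, we recall some properties of local root numbers from~\cite[Sections 3 and 4]{Ta}. They are taken at $s=\frac12$, with self-dual measures, and they are multiplicative in direct sums. The sign of a functional equation is their product over all places. We have
\begin{equation}\label{eps dual}
\eps(W)\eps(W^\vee)=(\det W)(-1).
\end{equation}
At a finite place with uniformizer $\varpi$, and for $U$ unramified,
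\begin{equation}\label{eps twist}
\eps(W\otimes U)=\eps(W)^{\dim U}(\det U)(\varpi)^{a(W)+\nu\dim W}.
\end{equation}
Here $a(W)$ is the conductor exponent, and $\nu$ is the level of the additive character, which we take to be $0$ over $\Q_p$. At a real place, let $I_\kappa$ be induced from the character $(z/|z|)^\kappa$ of $\mathbb C^\times$. Then
\begin{equation}\label{eps real}
\eps(I_\kappa)=i^{\kappa+1}\quad(\kappa>0\text{ odd}),\qquad I_\kappa\otimes{\rm sgn}\simeq I_\kappa,\qquad I_1\otimes I_2\simeq I_1\oplus I_3.
\end{equation}

\section{A formula for the bias}

In this section $\E$ and $L$ are as in Theorem~\ref{thm formula}. We write
$$\psi(X):=\sum_{n\le X}\Lambda_L(n),\qquad I(Y):=-\int_1^Y\frac{\psi(X)}{2\sqrt X}\frac{dX}X.$$

\begin{lemma}\label{lem reduction}
We have
$$\int_1^YR(X)\frac{dX}X=I(Y)-\Big(\frac m2+b\Big)\log Y+o(\log Y).$$
\end{lemma}

\begin{proof}
Separating the prime powers and using (i) and (iii), we find that
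$$\sum_{p\le X}\lambda(p)\log p=\psi(X)+m\sqrt X+o(\sqrt X).$$
Partial summation gives $\sum_{p\le X}w(p)p^{-1/2}\log p=2b\sqrt X+o(\sqrt X)$. The error term in~\eqref{shape} and the small primes contribute $O(\log X)$. Hence
$$R(X)=-\frac{\psi(X)}{2\sqrt X}-\frac m2-b+o(1),$$
and we integrate.
\end{proof}

Interchanging the order of summation and integration shows that, for $\Re z>\frac12$,
\begin{equation}\label{Mellin}
\int_1^\infty I(Y)Y^{-z-1}dY=\frac1{z(1+2z)}\frac{L'}L(\tfrac12+z)=:F(z).
\end{equation}

\begin{lemma}\label{lem RH}
If $L$ satisfies the Riemann Hypothesis, then $I(Y)=r\log Y+O(1)$.
\end{lemma}

\begin{proof}
Mellin inversion gives $I(Y)=\frac1{2\pi i}\int_{(1)}F(z)Y^zdz$, and this integral converges absolutely. We move the contour to $\Re z=-\frac14$, crossing at heights $t$ for which~\eqref{partial fraction} gives $L'/L\ll\log^2|t|$. On the new line $F(z)\ll|z|^{-2}\log(|z|+3)$, so the new integral is $O(Y^{-1/4})$. The residue at $z=0$ is $r\log Y+O(1)$. The other residues sum to $\sum_{\gamma\ne0}Y^{i\gamma}/(i\gamma(1+2i\gamma))$, taken over the zeros $\frac12+i\gamma$. This series converges absolutely and is $O(1)$.
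\end{proof}

\begin{lemma}\label{lem Landau}
If $I(Y)\le C(1+\log Y)$ for some $C$ and all $Y\ge1$, then $L$ satisfies the Riemann Hypothesis.
\end{lemma}

\begin{proof}
By~\eqref{Mellin},
$$\int_1^\infty\big(C(1+\log Y)-I(Y)\big)Y^{-z-1}dY=\frac Cz+\frac C{z^2}-F(z).$$
Let $\sigma_0$ be the abscissa of convergence of this integral, and suppose that $\sigma_0>0$. The integrand is non-negative for real $z$, so Landau's theorem~\cite[Lemma 15.1]{MV} shows that $\sigma_0$ is a singularity of $F$. Since $L$ is entire, this is a simple pole with positive residue. The right-hand side then tends to $-\infty$ as $z\to\sigma_0^+$, while the left-hand side is non-negative. Therefore $\sigma_0\le0$. It follows that $F$ is holomorphic for $\Re z>0$, and the functional equation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm formula}]
Under the Riemann Hypothesis, Lemmas~\ref{lem reduction} and~\ref{lem RH} give~\eqref{bias formula}. If $\overline\beta(\E)<+\infty$, then Lemma~\ref{lem reduction} shows that Lemma~\ref{lem Landau} applies, and so the Riemann Hypothesis holds.
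\end{proof}

\section{Pencils of cubics with positive bias}

We begin with an exact formula. It is obtained by the character sum method used for pencils of cubics in~\cite{MMRW,KN}, and we include the short proof. For a rational number $\alpha\ne3$, put
$$g(x):=x(x-\alpha)^2-4,\qquad E_\alpha:\ y^2=g(x).$$
The discriminant of $g$ is $16(\alpha^3-27)$, so $E_\alpha$ is an elliptic curve.

\begin{lemma}\label{lem pencil}
The family $y^2=x^3+\alpha x^2+Tx+1$ has non-constant $j$-invariant, and for all large $p$,
$$\A(p)=p^2-p\big(a_p(E_\alpha)+n_g(p)+\chi_{-4}(p)\big).$$
\end{lemma}

\begin{proof}
We have
$$j=\frac{256(\alpha^2-3T)^3}{-4T^3+\alpha^2T^2+18\alpha T-4\alpha^3-27}.$$
If $j$ were constant, then the coefficients of $T^3$ and $T^2$ would force $\alpha=0$. In that case the constant terms give a contradiction.

Let $\chi$ be the Legendre symbol modulo $p$, and let $q(x)=x^3+\alpha x^2+1$. Then
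$$\A(p)=\sum_{x_1,x_2}\sum_t\chi\big((x_1t+q(x_1))(x_2t+q(x_2))\big).$$
The inner sum is $p$ if $x_1=x_2=0$, and it is $0$ if exactly one $x_i$ vanishes. If $x_1x_2\ne0$, it is $(p-1)\chi(x_1x_2)$ when $q(x_1)/x_1=q(x_2)/x_2$, and $-\chi(x_1x_2)$ otherwise. Now $\sum_{x_1,x_2}\chi(x_1x_2)=0$, and
$$\frac{q(x_1)}{x_1}-\frac{q(x_2)}{x_2}=(x_1-x_2)\Big(x_1+x_2+\alpha-\frac1{x_1x_2}\Big).$$
Hence $\A(p)=p+p(p-1)+pS$, where $S$ is the sum of $\chi(x_1x_2)$ over the ordered pairs of distinct nonzero elements with $x_1+x_2+\alpha=1/(x_1x_2)$.

The pairs with $1/(x_1x_2)=v$ consist of the roots of $Z^2-(v-\alpha)Z+1/v$, whose discriminant is $g(v)/v$. Their number is $1+\chi(vg(v))$ if $g(v)\ne0$, and $0$ if $g(v)=0$. Every root of $g$ is a nonzero square, since it satisfies $v=(2/(v-\alpha))^2$. Therefore
$$S=\sum_{v\ne0}\chi(v)\big(1+\chi(vg(v))\big)-n_g(p)=-a_p(E_\alpha)-\chi(-4)-n_g(p).\qedhere$$
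\end{proof}

\begin{lemma}\label{lem rank}
Let $h\equiv2\bmod3367$ and $\alpha=h^2+1+h^{-2}$. Then $g$ is irreducible over $\Q$, and $E_\alpha(\Q)$ has rank at least $2$.
\end{lemma}

\begin{proof}
Put $A=h^4+h^2+1$. After scaling, $E_\alpha$ has the equation $y^2=g_h(x):=x(x-A)^2-4h^6$. It contains the points
$$P_1=\big(A+2h^2,\,2h^2(h^2+1)\big),\qquad P_2=\big(A-2h^2,\,2h^2(h^2-1)\big).$$
Since $3367=7\cdot13\cdot37$, modulo each of these three primes we have
$$g_h\equiv g_2=x(x-21)^2-256,\qquad P_1\equiv(29,40),\qquad P_2\equiv(13,24).$$
Modulo $7$ the cubic is $x^3-4$, which has no root. Thus $g_h$ is irreducible, $E_\alpha(\Q)$ has no point of order $2$, and its rank is the dimension of $E_\alpha(\Q)/2E_\alpha(\Q)$ over $\F_2$.

The discriminant of $g_2$ is $2^{10}3^531$, so $13$ and $37$ are primes of good reduction. If $e$ is a root of the cubic modulo an odd good prime $p$, then $(x,y)\mapsto\big(\frac{x-e}p\big)$, defined for $x\ne e$, extends to a homomorphism $E_\alpha(\F_p)\to\{\pm1\}$. This is the usual $2$-descent map. As $g_2(9)=13\cdot80$ and $g_2(-1)=-37\cdot20$, we may take $(p,e)=(13,9)$ and $(37,-1)$. The resulting values are as follows:
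\begin{center}
\begin{tabular}{c|c|c}
$(p,e)$ & $P_1$ & $P_2$\\ \hline
$(13,9)$ & $(\frac{20}{13})=-1$ & $(\frac4{13})=1$\\
$(37,-1)$ & $(\frac{30}{37})=1$ & $(\frac{14}{37})=-1$
\end{tabular}
\end{center}
Hence $P_1$ and $P_2$ are independent modulo $2E_\alpha(\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm pencil}]
The substitution $(x,y,T)\mapsto(h^2x,h^3y,h^4T)$ turns $\E_h$ into the family of Lemma~\ref{lem pencil} with $\alpha=h^2+1+h^{-2}$. It does not change $\A(p)$ for $p\nmid h$. Thus~\eqref{shape} holds with $L(s)=L(s,E_\alpha)$ and $w(p)=n_g(p)+\chi_{-4}(p)$. We have $m=1$, and $b=1$ because $g$ is irreducible. Lemma~\ref{lem rank} and the theorem of Gross--Zagier and Kolyvagin give $r\ge2$. Theorem~\ref{thm formula} now yields $\overline\beta(\E_h)\ge2-\frac12-1=\frac12$.
\end{proof}

\section{Unbounded bias for constant $j$-invariant}

For $k\geq 0$, let $A_k(T)=4T^{3^k}-3$, and let $C_k$ be the smooth projective curve $y^2=A_k(t)$. It has good reduction at every $p\ge5$. The model $y^2+y=t^{3^k}-1$ shows that it also has good reduction at $2$.

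Put $d=3^n$. The group $\mu_d$ acts on $C_n$ by $t\mapsto\zeta t$. The differentials $t^{j-1}dt/y$ with $1\le j\le\frac{d-1}2$, together with their conjugates, show that $H^1(C_{n,\overline\Q},\overline\Q_2)$ is a sum of eigenlines, one for each non-trivial character of $\mu_d$. For $1\le k\le n$, let $V_k$ be the sum of the lines whose character has order $3^k$. Its dimension is $2e_k$, where $e_k:=3^{k-1}$, and $V_1\oplus\dots\oplus V_k\simeq H^1(C_k)$. The cup product pairs the lines of $\chi$ and $\chi^{-1}$, so $V_k$ is symplectic.

The Galois group permutes the lines in $V_k$ transitively, and the stabilizer of a line is the Galois group of $K_k:=\Q(\mu_{3^k})$. By Weil~\cite{We}, or by the theory of complex multiplication~\cite[Section 7]{SeTa}, it acts on the line through an algebraic Hecke character. Let $\varphi_k$ be the associated unitary character. It has the form $(z/|z|)^{\pm1}$ at every infinite place. From now on we normalize $V_k$ and identify it with the unitary Weil group representation $\Ind_{K_k}^\Q\varphi_k$. This does not affect the conductor at $3$. The representation $V_k$ is self-dual, has trivial determinant, is unramified at every prime other than $3$, and is $I_1^{\oplus e_k}$ at infinity.

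Let $\vartheta$ be the Hecke character of $\Q(i)$ defined by $\vartheta((\pi))=\pi^2/|\pi|^2$ for $\pi\equiv1\bmod2$, and let $\Theta=\Ind_{\Q(i)}^\Q\vartheta$. The Frobenius eigenvalues of $\Theta$ are $\pi^2/p$ and $\overline\pi^2/p$ if $p=\pi\overline\pi\equiv1\bmod4$, and $\pm1$ if $p\equiv3\bmod4$. Hence $\Theta$ is self-dual with determinant $\chi_{-4}$. It is unramified at odd primes and is $I_2$ at infinity. Since $K_k$ and $\Q(i)$ are linearly disjoint,
$$V_k\otimes\Theta\simeq\Ind_{K_k(i)}^\Q\Phi_k,\qquad\Phi_k:=(\varphi_k\circ N)(\vartheta\circ N).$$
At each infinite place $\Phi_k$ has exponent $\pm1$ or $\pm3$. Thus $L_k(s):=L(s,\Phi_k)$ satisfies conditions (i) and (ii) of Section~\ref{sec background}.

\begin{lemma}\label{lem constant shape}
The family $\mathcal G_n$ satisfies~\eqref{shape} with $L=L_1\cdots L_n$ and $b=1$.
\end{lemma}

\begin{proof}
If $p\equiv3\bmod4$, then $\A(p)=\lambda(p)=0$. Let $p=\pi\overline\pi\equiv1\bmod4$, with $\pi$ primary. For $D\not\equiv0$, the trace of Frobenius of $y^2=x^3-Dx$ is $\overline{(D/\pi)}_4\,\pi+(D/\pi)_4\,\overline\pi$ (see~\cite[Chapter 18, Theorem 5]{IR}). Its square is $2p+(\frac Dp)(\pi^2+\overline\pi^2)$. The fibres with $A_n(t)=0$ contribute nothing, and so
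$$\A(p)=2p\big(p-n_{A_n}(p)\big)+(\pi^2+\overline\pi^2)\sum_{t\in\F_p}\Big(\frac{A_n(t)}p\Big).$$
As $d$ is odd, the last sum is minus the trace of Frobenius on $H^1(C_n)$. This gives~\eqref{shape} with $w(p)=(1+\chi_{-4}(p))n_{A_n}(p)$. The polynomial $A_n$ is Eisenstein at the prime $3$ of $\Z[i]$. Hence, for large $p$, $w(p)$ is the number of primes of degree one above $p$ in the field $\Q(i)[T]/(A_n)$, and $b=1$.
\end{proof}

\begin{lemma}\label{lem index}
Each $L_k$ is admissible of index $1$.
\end{lemma}

\begin{proof}
For $p\ge5$ we have $\Lambda_{L_k}(p^2)=\Tr(\Fr_p^2|V_k)\Tr(\Fr_p^2|\Theta)\log p$. If $p\not\equiv\pm1\bmod3^k$, then $\Fr_p^2$ fixes none of the eigenlines in $V_k$, and the first trace vanishes. If $p\equiv-1\bmod3^k$, then $\Fr_p$ interchanges the lines of $\chi$ and $\chi^{-1}$. On the plane that they span, it has trace $0$ and determinant $1$, so its square is $-1$. This leaves four cases:
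\begin{center}
\begin{tabular}{c|c|c}
$p\bmod3^k$ & $p\bmod4$ & $\Lambda_{L_k}(p^2)/\log p$\\ \hline
$1$ & $1$ & $\sum_{\mathfrak p\mid p}\Phi_k(\mathfrak p)^2$\\
$1$ & $-1$ & $2\sum_{\mathfrak p\mid p}\varphi_k(\mathfrak p)^2$\\
$-1$ & $1$ & $-2e_k\sum_{\mathfrak p\mid p}\vartheta(\mathfrak p)^2$\\
$-1$ & $-1$ & $-4e_k$
\end{tabular}
\end{center}
In the first three cases we detect the congruence conditions by Dirichlet characters composed with the norm. By~\eqref{Hecke}, these cases contribute $o(X)$ to the sum in (iii). The primes in the last case have density $1/(4e_k)$, and they contribute $-X+o(X)$.
\end{proof}

The sign of $L_k$ will depend only on the parity of a conductor, which can be read off from the $2$-torsion of the Jacobian.

\begin{lemma}\label{lem conductor}
The conductor exponent of $V_k$ at $3$ is odd.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $C_k$, and let $\Omega$ be the set of roots of $A_k$. Since $|\Omega|=3^k$ is odd, we have $\F_2[\Omega]\simeq\F_2\oplus J[2]$ as Galois modules. The polynomial $A_k$ is Eisenstein at $3$, so inertia at $3$ is transitive on $\Omega$. Inertia therefore fixes no nonzero vector in $J[2]$, and hence none in the $2$-adic Tate module. The tame part of the conductor exponent of $J$ is thus $3^k-1$.

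The Swan conductor of $J$ at $3$ is that of $J[2]$, and hence that of $\F_2[\Omega]$. This equals the Swan conductor of $\mathbb C[\Omega]$, because in both modules the dimension of the invariants of a subgroup is its number of orbits. The Artin conductor of $\mathbb C[\Omega]$ is the valuation of the discriminant of $\Q_3(\theta)$, where $\theta\in\Omega$. This is the $\theta$-adic valuation of $A_k'(\theta)$, namely $k3^k+3^k-1$. Subtracting the tame part $3^k-1$ leaves the Swan conductor $k3^k$.

Consequently $a(V_1)+\dots+a(V_k)=3^k-1+k3^k\equiv k\bmod2$ for every $k$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop sign}
For every $k$, the functional equation of $L_k$ has sign $-1$.
\end{proposition}

\begin{proof}
We compute the local root numbers of $V_k\otimes\Theta$. They equal $1$ at all $p\ge5$. At infinity, \eqref{eps real} gives $(i^2i^4)^{e_k}=(-1)^{e_k}$. At $2$, the representation $V_k$ is unramified with trivial determinant, so~\eqref{eps twist} and~\eqref{eps dual} give
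$$\eps_2(\Theta)^{2e_k}=(\det\Theta)_2(-1)^{e_k}=(-1)^{e_k}.$$
At $3$, the representation $\Theta$ is unramified, and the same formulas give
$$\eps_3(V_k)^2\chi_{-4}(3)^{a(V_k)}=(-1)^{a(V_k)}.$$
By Lemma~\ref{lem conductor}, the product of these signs is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm constant}]
By Lemmas~\ref{lem constant shape} and~\ref{lem index}, Theorem~\ref{thm formula} applies with $m=n$ and $b=1$. By Proposition~\ref{prop sign}, each of the $n$ entire functions $L_k$ vanishes at $\frac12$, so $r\ge n$.
\end{proof}

\section{Unbounded bias for non-constant $j$-invariant}

We now replace the Hecke characters of the previous section by two-dimensional representations. We need the following case of the Fontaine--Mazur--Langlands conjecture.

\begin{conjecture}\label{conj FM}
Let $F$ be a totally real field, and let $M$ be an irreducible, geometric, two-dimensional representation of $G_F$ over $\overline\Q_2$ with $\det M=\overline\Q_2(-3)$. Then $M$ is attached to a cuspidal Hilbert newform of even weights and trivial central character.
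\end{conjecture}

For an elliptic curve over $\Q(T)$ with non-constant $j$-invariant, take the symmetric square of the $2$-adic $H^1$ of the smooth fibres, and let $\mathcal S$ be its direct image on $\mathbb P^1$. This sheaf is unchanged by quadratic twists, so it depends only on $j$. We use the following facts from~\cite{Del} (see also~\cite{Mic}). The only nonzero cohomology group of $\mathcal S$ is $H=H^1(\mathbb P^1_{\overline\Q},\mathcal S)$. It is pure of weight $3$, and it carries a perfect alternating pairing with values in $\overline\Q_2(-3)$. For large $p$,
\begin{equation}\label{trace formula}
\sum_{t\in\mathbb P^1(\F_p)}\Tr(\Fr_p|\mathcal S_t)=-\Tr(\Fr_p|H).
\end{equation}
From now on $H$ is attached to $\mathcal H_n$. We put $d=3^n$ and
$$c:=\frac{8+\sqrt{69}}{8-\sqrt{69}},\qquad u:=c^{1/d}\,\frac{T+\sqrt{69}}{T-\sqrt{69}},\qquad s:=u^d+u^{-d}.$$
Since $8+\sqrt{69}$ has norm $-5$, the number $c$ has valuation $\pm1$ at the two primes above $5$. We have $u^d=(P+Q\sqrt{69})/(P-Q\sqrt{69})$, which is a Legendre parameter of $\mathcal H_n$. Hence $s\in\Q(T)$, and $j=256(s-1)^3/(s-2)$ is non-constant.

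\begin{lemma}\label{lem tower shape}
For large $p$, the family $\mathcal H_n$ satisfies $\A(p)=p^2-\Tr(\Fr_p|H)-p\,w(p)$, where $w(p)$ is bounded and $\sum_{p\le X}w(p)\log p\sim2X$.
\end{lemma}

\begin{proof}
The finite singular fibres lie over the roots of $D(T):=(T^2-69)Q(T)$, and they are all nodal. At these points the summand in~\eqref{trace formula} is $1=a_t(p)^2$. At the other finite points it is $a_t(p)^2-p$. Our family is a quadratic twist of $y^2=(x-P/Q)(x^2-69)$, whose fibre at infinity is the elliptic curve $E:y^2=(x-8)(x^2-69)$. So the summand at infinity is $a_p(E)^2-p$. The formula follows with
$$w(p)=n_D(p)-1+a_p(E)^2/p.$$
The polynomial $Q$ is monic of degree $d$, and its roots are the solutions of $\big(\frac{T+\sqrt{69}}{T-\sqrt{69}}\big)^d=c^{-1}$. Eisenstein's criterion above $5$ shows that $Q$ is irreducible. Thus $D$ has two irreducible factors, and~\eqref{RS} completes the proof.
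\end{proof}

Let $F_k$ be the maximal real subfield of $\Q(\mu_{3^k})$, which has odd degree $3^{k-1}$. Let $\omega$ be the quadratic character of $F_k':=F_k(\sqrt{-23})$ over $F_k$.

\begin{lemma}\label{lem decomposition}
We have $H\simeq\bigoplus_{k=1}^n\Ind_{F_k}^\Q(M_k\otimes W_k)$. Here $M_k$ satisfies the hypotheses of Conjecture~\ref{conj FM} and is unramified outside $6$, while $W_k=\Ind_{F_k'}^{F_k}\eta_k$ is orthogonal with determinant $\omega$, for a non-trivial character $\eta_k$ of odd order.
\end{lemma}

\begin{proof}
Regard $u$ as a coordinate over $\Q$, and let $H_0$ be the analogue of $H$ for $y^2=x(x-1)(x-u^d)$. It is geometric. It is unramified outside $6$, because the singular locus is \'etale over $\Z[\frac16]$ and the sheaf is tamely ramified along it.

The covers of the $s$-line by the $u$-line and by the $T$-line are both defined over $\Q$, and they are isomorphic over $\overline\Q$. The first has the dihedral automorphism group $\Delta=\{u\mapsto\zeta u^{\pm1}:\zeta\in\mu_d\}$. Since $j\in\Q(s)$, both sheaves come generically from one sheaf on the $s$-line. It follows that $\Delta\rtimes G_\Q$ acts on $H_0$, and that $H$ is the space $H_0$ with $\sigma\in G_\Q$ acting as $\xi(\sigma)\sigma$, where $\xi:G_\Q\to\Delta$ is the cocycle of the twist. By the definition of $u$, the element $\xi(\sigma)$ is a reflection exactly when $\sigma$ moves $\sqrt{69}$. Over $\Q(\mu_d,\sqrt{69})$, the cocycle is the Kummer character of $c^{\pm1}$.

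The symmetric square of the Legendre family has a single unipotent Jordan block as its monodromy at each of $0$, $1$ and $\infty$. By the Euler--Poincar\'e formula, a character $\chi$ of $\mu_d$ therefore occurs in $H_0$ with multiplicity $3+2+3-6=2$ if $\chi\ne1$, and $2+2+2-6=0$ if $\chi=1$.

Choose $\chi$ of order $3^k$, and let $\tau=\Ind_{\mu_d}^\Delta\chi$. The $\tau$-isotypic component $H_0[\tau]$ has dimension $4$, and its stabilizer in $G_\Q$ is $G_{F_k}$. For either Galois action, the whole space is the sum over $k$ of the inductions of these components.

Let $\iota$ be the map $u\mapsto1/u$. For $\sigma\in G_{F_k}$, put $\iota_\sigma=1$ or $\iota$ according as $\sigma$ fixes or inverts $\mu_{3^k}$. Then $\widetilde\tau(\delta\sigma):=\tau(\delta\iota_\sigma)$ is an orthogonal representation of $\Delta\rtimes G_{F_k}$ extending $\tau$. Hence
$$H_0[\tau]\simeq M_k\otimes\widetilde\tau,\qquad M_k:={\rm Hom}_\Delta(\tau,H_0).$$
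The pairing is perfect and alternating on $H_0[\tau]$, and $\widetilde\tau$ is orthogonal. By Schur's lemma, $M_k$ inherits an alternating pairing, so $\det M_k=\overline\Q_2(-3)$. As $\widetilde\tau|_{G_{F_k}}=1\oplus\chi_{-3}$, the representation $M_k$ is contained in $H_0$. It is thus geometric, pure of weight $3$ and unramified outside $6$. It is irreducible, since geometric characters of totally real fields have even weight.

Under the twisted action the component becomes $M_k\otimes W_k$, where $W_k(\sigma)=\tau(\xi(\sigma)\iota_\sigma)$. The determinant of $W_k$ is $\chi_{69}\chi_{-3}=\chi_{-23}$. So $W_k$ is induced from a character $\eta_k$ of $G_{F_k'}$ of order dividing $3^k$. This character is ramified above $5$, and is therefore non-trivial.
\end{proof}

Assume now Conjecture~\ref{conj FM}, and let $\pi_k$ be the unitary cuspidal representation attached to $M_k$. It is tempered~\cite{Bl}, and by local-global compatibility it is unramified outside $6$.

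\begin{proposition}\label{prop tower}
The function $L(s,\pi_k\times W_k)$ is admissible of index $1$, and its functional equation has sign $-1$.
\end{proposition}

\begin{proof}
Above $23$, the character $\omega$ is ramified and $\pi_k$ is not, so $\pi_k\not\simeq\pi_k\otimes\omega$. The base change of $\pi_k$ to $F_k'$ is therefore cuspidal. Our function is the $L$-function of its twist by $\eta_k$. Since $\pi_k$ and $W_k$ are self-dual, conditions (i) and (ii) follow.

All primes of $F_k$ have odd degree, so only those of degree one contribute to the sum in (iii). An unramified prime $\mathfrak p$ of degree one contributes
$$\big(\lambda_{\Sym^2\pi_k}(\mathfrak p)-1\big)\big(\lambda_{W'}(\mathfrak p)+1-\omega(\mathfrak p)\big)\log N\mathfrak p,$$
where $W'=\Ind\eta_k^2$ is irreducible. By~\cite{GJ}, $\Sym^2\pi_k$ is automorphic. It has no constituent $|\cdot|^{it}$, because $\pi_k$ is cuspidal. It is unramified above $23$, while $\omega$ and $W'$ are ramified there. By Rankin--Selberg theory and~\cite{Sh}, the $L$-functions of
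$$\Sym^2\pi_k\times W',\qquad\Sym^2\pi_k,\qquad\Sym^2\pi_k\otimes\omega,\qquad W',\qquad\omega$$
are thus holomorphic and nonzero for $\Re s\ge1$. Their coefficients at primes are bounded, so by the Wiener--Ikehara theorem their prime sums are $o(X)$. Only the constant term $-1$ of the product remains, and the index is $1$.

We claim that the local root number is $\omega_v(-1)$ at every finite place $v$. If $v\mid6$, then $v$ splits in $F_k'$, since $-23\equiv1\bmod24$. Locally $W_k=\eta\oplus\eta^{-1}$, and~\eqref{eps dual} gives $\eta(-1)^2=1=\omega_v(-1)$. If $v\nmid6$, then $\pi_{k,v}$ is unramified with trivial central character, and~\eqref{eps twist} and~\eqref{eps dual} give $\eps_v(W_k)^2=\omega_v(-1)$.

At a real place we have $W_k=1\oplus{\rm sgn}$, so by~\eqref{eps real} the root number is $\eps(I_\kappa)^2=1$, with $\kappa$ odd. By the product formula, the global sign is
$$\prod_{v\nmid\infty}\omega_v(-1)=\prod_{v\mid\infty}\omega_v(-1)=(-1)^{3^{k-1}}=-1.\qedhere$$
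\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm tower}]
By Lemmas~\ref{lem tower shape} and~\ref{lem decomposition}, the family $\mathcal H_n$ satisfies~\eqref{shape} with $L(s)=\prod_{k\le n}L(s,\pi_k\times W_k)$ and $b=2$. Proposition~\ref{prop tower} gives $m=n$ and $r\ge n$. The result follows from Theorem~\ref{thm formula}.
\end{proof}

\begin{thebibliography}{MMRW}

\bibitem[As]{As} M. Asada et al., \emph{Lower-order biases in the second moments of Dirichlet coefficients in families of $L$-functions}, arXiv:1808.06056.

\bibitem[Bl]{Bl} D. Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative geometry and number theory, Vieweg, 2006.

\bibitem[BCDT]{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001).

\bibitem[C+]{C+} T. Cheek, P. Gilman, K. Jaber, S. J. Miller, V. Sharan and M.-H. Tom\'e, \emph{Numerical investigation of lower order biases in moment expansions of one parameter families of elliptic curves}, arXiv:2409.18224.

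\bibitem[CIMP]{CIMP} L. Chen, J. Im, S. J. Miller and D. Pradhan, \emph{The Bias Conjecture for one-parameter, non-isotrivial elliptic curve families}, arXiv:2609.38664.

\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[Dev]{De} L. Devin, \emph{Chebyshev's bias for analytic $L$-functions}, arXiv:1706.06394.

\bibitem[Fi]{Fi} D. Fiorilli, \emph{Elliptic curves of unbounded rank and Chebyshev's bias}, arXiv:1304.8011.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem[GZ]{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).

\bibitem[IR]{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

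\bibitem[KN]{KN} M. Kazalicki and B. Naskr\k{e}cki, \emph{Second moments and the Bias conjecture for the family of cubic pencils}, arXiv:2012.11306.

\bibitem[Ko]{Ko} V. A. Kolyvagin, \emph{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[MMRW]{MMRW} B. Mackall, S. J. Miller, C. Rapti and K. Winsor, \emph{Lower-order biases in elliptic curve Fourier coefficients in families}, Contemp. Math. 663 (2016).

\bibitem[Mic]{Mic} P. Michel, \emph{Rang moyen de familles de courbes elliptiques et lois de Sato--Tate}, Monatsh. Math. 120 (1995).

\bibitem[Mil]{Mil} S. J. Miller, \emph{$1$- and $2$-level densities for families of elliptic curves: evidence for the underlying group symmetries}, Ph.D. thesis, Princeton University, 2002.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I}, Cambridge Univ. Press, 2007.

\bibitem[RoSi]{RoSi} M. Rosen and J. H. Silverman, \emph{On the rank of an elliptic surface}, Invent. Math. 133 (1998).

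\bibitem[RuSa]{RuSa} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994).

\bibitem[Sa]{Sa} P. Sarnak, \emph{Letter to Barry Mazur on Chebyshev's bias for $\tau(p)$}, 2007.

\bibitem[SeTa]{SeTa} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem[Sh]{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem[Ta]{Ta} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2 (1979).

\bibitem[Ul]{Ul} D. Ulmer, \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields}, Invent. Math. 167 (2007).

\bibitem[We]{We} A. Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. 73 (1952).

\end{thebibliography}

\end{document}
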